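\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pbw}{pbw}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\title[Fedosov dg manifolds and the PBW map]
{Fedosov dg manifolds and the PBW map of a Lie pair: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

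\begin{document}

\begin{abstract}
Stiénon and Xu proved that, for a Lie pair $(L,A)$, Fedosov's iteration
and the Poincaré--Birkhoff--Witt map produce the same homological vector
field on $L[1]\oplus L/A$. We give a short, self-contained proof.
The Fedosov vector field makes $\Gamma(S(L/A))$ a module over the
enveloping algebra of $L$, and acting on $1$ inverts the PBW map.
The PBW theorem and the uniqueness of the Fedosov vector field are
consequences of the argument, and the connection may have torsion.
We also obtain the Dolgushev--Fedosov contraction by inverting a single
commutator.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fedosov's iteration \cite{Fedosov} corrects a connection, one order at a
time, until it becomes flat. Emmrich--Weinstein \cite{EW} applied it to
formal functions on a tangent bundle, and Dolgushev \cite{Dolgushev} used
the resulting resolution to globalize Kontsevich's formality theorem.
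Stiénon and Xu \cite{SX} extended this resolution to Lie pairs, a setting
that includes foliations, complex manifolds, and inclusions of Lie algebras.

Let $(L,A)$ be a Lie pair and put $B=L/A$. A splitting $j:B\to L$ and a
torsion-free $L$-connection $\nabla$ on $B$ give rise to two homological
vector fields on $L[1]\oplus B$. One is the output
$Q=-\delta+d_L^\nabla+X$ of the iteration --- see also
Batakidis--Voglaire \cite{BV}. The other is the differential
$d_L^{\nabla^\lightning}$ obtained by transporting the action of $L$
through the Poincaré--Birkhoff--Witt isomorphism
\[ \pbw:\Gamma(SB)\to\cD=\cU(L)/\cU(L)\Gamma(A) \]
of Laurent-Gengoux--Stiénon--Xu \cite{LSX}. The main theorem of \cite{SX}
states that
\[ Q=d_L^{\nabla^\lightning}. \]
A second theorem states that the inclusion of $(A[1],d_A)$ in this dg
manifold is a quasi-isomorphism. The aim of this note is to give simpler
proofs of both.

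The proof in \cite{SX} starts from the PBW theorem, including its
compatibility with comultiplication. It analyzes the difference between
$\nabla^\lightning$ and $\nabla$ by means of four further lemmas from
\cite{LSX} and a computation of $\pbw$ in degree two. It then dualizes and
concludes by a uniqueness theorem for $Q$. The analogue for graded
manifolds, due to Liao--Stiénon \cite{LS}, also starts from $\pbw$.
We know of no other proof for Lie pairs.

We argue in the opposite direction. The transpose of $Q$ is an action
$\bullet$ of $\cU(L)$ on $\Gamma(SB)$ in which $\Gamma(A)$ kills $1$.
Hence there is a map
\[ \phi:\cD\to\Gamma(SB),\qquad u\cdot\one\mapsto u\bullet 1, \]
which intertwines the two actions \emph{by construction}. It is bijective
by inspection of leading terms, and Fedosov's normalization of $X$ says
that $\phi^{-1}$ obeys the recursion defining $\pbw$. This proves the
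theorem. No property of $\pbw$ has to be established beforehand, and neither
coalgebras nor a uniqueness theorem are used. In fact, the PBW theorem of
\cite{LSX} and the uniqueness of $Q$ both follow, for arbitrary $\nabla$
(Theorem~\ref{thm:main}). We include the existence of $Q$, so that no result
of \cite{SX} or \cite{LSX}, nor Rinehart's PBW theorem \cite{Rinehart},
is assumed.

For the second theorem, \cite{SX} uses the homological perturbation lemma.
We observe instead that the commutator of $Q$ with the Koszul derivation
$\kappa$ is invertible on the ideal of $A[1]$. This gives the same
contraction in closed form (Theorem~\ref{thm:contraction}).

Several ideas are borrowed. Proving a PBW theorem by letting the enveloping
algebra act on the symmetric algebra is classical. The closest precedent
we know is due to Petracci \cite{Petracci}, who inverts the symmetrization
map of a Lie algebra by means of a representation by coderivations.
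The link between the normalization of $X$ and the PBW recursion is used,
in the other direction, in \cite{SX,LS}. Neumaier--Waldmann \cite{NW} relate
a Fedosov star product to the enveloping algebra of a Lie algebroid, and
Blom--Posthuma \cite{BP} approach the PBW theorem through jets. Our proof
of the existence of $Q$ is Fedosov's argument with the Bianchi identity.
We present the Koszul homotopy as in Chang--Liao \cite{CL}. Finally,
inverting a Laplacian is a standard way to build a homotopy, and ours is
a formal analogue of the Euler-like vector fields of
Bursztyn--Lima--Meinrenken \cite{BLM}.

\section*{Terminology and notations}

\subsubsection*{Scalars}
Vector bundles have finite rank over $\Bbbk=\mathbb{R}$ or $\mathbb{C}$,
their base is a smooth manifold $M$, and $R=C^\infty(M,\Bbbk)$.
Brackets of operators are graded commutators.

\subsubsection*{Symmetric powers}
For a vector bundle $B$, we have $\Gamma(S^nB)=S^n_R\Gamma(B)$.
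By polarization, this space is spanned over $\Bbbk$ by the powers $b^n$,
$b\in\Gamma(B)$, when $n\geqslant1$.
We write $\hat SB^\vee=\prod_nS^nB^\vee$ and regard the components
$\varphi_n$ of $\varphi\in\Gamma(\hat SB^\vee)$ as polynomial functions
on the fibers of $B$. The duality pairing satisfies
\begin{equation}\label{eq:pairing}
\pair{b^n}{\varphi}=n!\,\varphi_n(b),\qquad
\pair{b\odot s}{\varphi}=\pair{s}{\partial_b\varphi},
\end{equation}
where $s\in\Gamma(SB)$ and $\partial_b$ is the fiberwise derivative
in the direction $b$. The symbols $(b_k)$ and $(\chi_k)$ denote dual local
frames of $B$ and $B^\vee$.

\section{Preliminaries}

\subsection{Lie pairs and connections}

A \emph{Lie pair} $(L,A)$ consists of a Lie algebroid $L$ over $M$,
with anchor $\rho$, and a Lie subalgebroid $A$ over $M$. We denote their
Chevalley--Eilenberg differentials by $d_L$ and $d_A$, and the quotient map
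by $q:L\to B=L/A$. Throughout, we fix a splitting $j:B\to L$ of $q$ and
an \emph{arbitrary} $L$-connection $\nabla$ on $B$. Its torsion is
\[ T^\nabla(l,l')=\nabla_lq(l')-\nabla_{l'}q(l)-q([l,l']). \]
The connection extends to $SB$ by the Leibniz rule and to $\hat SB^\vee$
by duality.

The enveloping algebra $\cU(L)$ is generated by the algebra $R$ and the
vector space $\Gamma(L)$, subject to the relations
\begin{equation}\label{eq:relations}
f\cdot l=fl,\qquad l\cdot f-f\cdot l=\rho(l)f,\qquad
l\cdot l'-l'\cdot l=[l,l'].
\end{equation}
Thus a flat $L$-connection on a bundle makes its sections a left
$\cU(L)$-module. We write $\cD$ for the left module
$\cU(L)/\cU(L)\Gamma(A)$ and $\one\in\cD$ for the class of $1$.

\subsection{The Koszul homotopy}

The algebra of functions on $L[1]\oplus B$ is
\[ \sC=\Gamma(\Lambda^\bullet L^\vee\otimes\hat SB^\vee)
=\prod_{n\geqslant0}\sC_n,\qquad
\sC_n=\Gamma(\Lambda^\bullet L^\vee\otimes S^nB^\vee). \]
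\emph{Degree} means exterior degree, and we call $n$ the \emph{weight}.
All derivations are continuous for the filtration by the ideals
$\sC_{\geqslant n}$. The covariant differential $d_L^\nabla$ is a
derivation of $\sC$ that extends $d_L$ and preserves weights.

Let $\sigma:\sC\to\Gamma(\Lambda A^\vee)$ be the restriction to $A[1]$:
it takes the component of weight zero and restricts it to $A$.
Put $\sI=\ker\sigma$. The splitting identifies $L^\vee$ with
$A^\vee\oplus B^\vee$, and so gives an inclusion
$\tau:\Gamma(\Lambda A^\vee)\to\sC$ with $\sC=\im\tau\oplus\sI$.

Set $\xi_k=\chi_k\circ q\in\Gamma(L^\vee)$ and consider the odd $R$-linear
derivations
\[ \delta=\sum_k\xi_k\frac{\partial}{\partial\chi_k},\qquad
\kappa=\sum_k\chi_k\,\iota_{j(b_k)}. \]
They shift weights by $-1$ and $+1$, square to zero, and take values in
$\sI$. The derivation $N=[\delta,\kappa]$ commutes with both. It fixes
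$\xi_k$ and $\chi_k$ and kills $\im\tau$, so it is multiplication by $v+n$ on
$\Gamma(\Lambda^uA^\vee\otimes\Lambda^vB^\vee\otimes S^nB^\vee)$.
In particular, $N$ is invertible on $\sI$. The operator $h=N^{-1}\kappa$
therefore satisfies
\begin{equation}\label{eq:homotopy}
\delta h+h\delta=\id-\tau\sigma,\qquad h^2=0,\qquad\ker h=\ker\kappa.
\end{equation}
The operators $\delta,\sigma,\tau,h$ are the same as in \cite{SX}.

\subsection{Vertical vector fields}

A derivation $Y$ of $\sC$ is \emph{vertical} if it kills
$\Gamma(\Lambda L^\vee)$. Such a derivation equals
$\sum_k(Y\chi_k)\,\partial/\partial\chi_k$, and may be viewed as a section
of $\Lambda L^\vee\otimes\hat SB^\vee\otimes B$. We write $Y=\sum_nY_n$
with $Y_n\chi_k\in\sC_n$, so that $Y_n$ shifts weights by $n-1$.
We define the vertical derivation $h(Y)$ by $h(Y)\chi=h(Y\chi)$ for
$\chi\in\Gamma(B^\vee)$.

Suppose that $X$ is vertical of degree $1$ and that $X_0=0$. Then
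\begin{equation}\label{eq:sigma}
\sigma\circ(-\delta+d_L^\nabla+X)=d_A\circ\sigma.
\end{equation}
Indeed, both sides are derivations along $\sigma$. They vanish on
$\Gamma(B^\vee)$, and they agree on $\Gamma(\Lambda L^\vee)$ because $A$
is a Lie subalgebroid.

\section{Fedosov dg manifolds and the PBW map}

\subsection{The two constructions}

The PBW map of \cite{LSX} is specified as the $R$-linear map
$\pbw:\Gamma(SB)\to\cD$ such that
\begin{equation}\label{eq:pbw}
\pbw(1)=\one,\qquad
\pbw(b^{n+1})=j(b)\cdot\pbw(b^n)-\pbw\big(\nabla_{j(b)}(b^n)\big)
\end{equation}
for all $b\in\Gamma(B)$ and $n\geqslant0$. There is at most one such map,
by polarization and induction on $n$. Once it is known to exist and to be
bijective, the formula
\[ \nabla^\lightning_ls=\pbw^{-1}\big(l\cdot\pbw(s)\big) \]
defines a flat $L$-connection on $SB$. The covariant differential of the
dual connection on $\hat SB^\vee$ is an operator
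$d_L^{\nabla^\lightning}$ on $\sC$.

On the other hand, a \emph{Fedosov vector field} is a derivation of $\sC$
of the form
\[ Q=-\delta+d_L^\nabla+X,\qquad
X\in\Gamma(L^\vee\otimes\hat S^{\geqslant1}B^\vee\otimes B), \]
such that $h(X)=0$ and $Q^2=0$.

\begin{theorem}\label{thm:main}
Let $(L,A)$ be a Lie pair, $j$ a splitting, and $\nabla$ any
$L$-connection on $B$.
\begin{enumerate}
\item The recursion \eqref{eq:pbw} has a unique $R$-linear solution,
and this solution is bijective.
\item There is exactly one Fedosov vector field $Q$. It is computed by the
iteration \eqref{eq:iteration} below, and $X$ lies in
$\Gamma(L^\vee\otimes\hat S^{\geqslant2}B^\vee\otimes B)$
if and only if $\nabla$ is torsion-free.
\item We have $Q=d_L^{\nabla^\lightning}$.
\end{enumerate}
\end{theorem}

For torsion-free $\nabla$, assertion (3) is the main theorem of \cite{SX}.

\subsection{Fedosov's iteration}

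Put $Q^{(0)}=-\delta+d_L^\nabla$ and define recursively
\begin{equation}\label{eq:iteration}
F^{(n)}=\big(Q^{(n)}\big)^2,\qquad
X_{n+1}=h\big(F^{(n)}_n\big),\qquad
Q^{(n+1)}=Q^{(n)}+X_{n+1}.
\end{equation}
This makes sense because each $Q^{(n)}$ is an odd derivation extending
$d_L$, so that its square is a vertical derivation.

\begin{proposition}\label{prop:existence}
With $X=\sum_{n\geqslant1}X_n$, the derivation $Q=Q^{(0)}+X$ is a Fedosov
vector field. Moreover, $X_1=0$ if and only if $T^\nabla=0$.
\end{proposition}

\begin{proof}
We have $h(X)=0$ since $h^2=0$. We show by induction that
$F^{(n)}\chi\in\sC_{\geqslant n}$ for all $\chi\in\Gamma(B^\vee)$.
This is vacuous for $n=0$. Assume it for $n$ and write $F=F^{(n)}$.

Since $Q^{(n)}\chi\in\Gamma(L^\vee)+\sC_{\geqslant1}$ and $F$ is vertical,
the element $Q^{(n)}F\chi=FQ^{(n)}\chi$ lies in $\sC_{\geqslant n}$.
Its component of weight $n-1$ is $-\delta(F_n\chi)$, which must therefore
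vanish. Also $\sigma(F_n\chi)=\sigma(F\chi)=d_A^2\sigma(\chi)=0$
by \eqref{eq:sigma}. Thus \eqref{eq:homotopy} gives
\begin{equation}\label{eq:exact}
F_n\chi=\delta h(F_n\chi)=\delta(X_{n+1}\chi).
\end{equation}
Modulo $\sC_{\geqslant n+1}$, we obtain
\[ F^{(n+1)}\chi
=F\chi+Q^{(n)}X_{n+1}\chi+X_{n+1}Q^{(n+1)}\chi
\equiv F_n\chi-\delta(X_{n+1}\chi)=0, \]
which completes the induction. Since $Q^2\chi\equiv F^{(n)}\chi$ modulo
$\sC_{\geqslant n}$ for every $n$, the vertical derivation $Q^2$ is zero.

By \eqref{eq:iteration} and \eqref{eq:exact}, $X_1$ vanishes if and only if
$F^{(0)}_0=-[\delta,d_L^\nabla]$ does. Adding the identities
\begin{align*}
(\delta d_L^\nabla\chi)(l,l')
&=\pair{q(l)}{\nabla_{l'}\chi}-\pair{q(l')}{\nabla_l\chi},\\
(d_L\delta\chi)(l,l')
&=\pair{q(l')}{\nabla_l\chi}-\pair{q(l)}{\nabla_{l'}\chi}
+\pair{T^\nabla(l,l')}{\chi}
\end{align*}
shows that $[\delta,d_L^\nabla]=T^\nabla$.
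\end{proof}

For torsion-free $\nabla$, the iteration \eqref{eq:iteration} takes the
form used in \cite{SX}:
\[ X_2=h\big((d_L^\nabla)^2\big),\qquad
X_{n+1}=h\Big([d_L^\nabla,X_n]+\sum_{k=2}^{n-1}X_kX_{n+1-k}\Big)
\quad(n\geqslant2). \]

\subsection{Comparison of the two constructions}

Let $Q$ be \emph{any} Fedosov vector field. Being a derivation that extends
$d_L$ and squares to zero, $Q$ is the covariant differential of the flat
$L$-connection
\[ \iota_lQ=-\partial_{q(l)}+\nabla_l+X(l) \]
on $\hat SB^\vee$. Here $X(l)=\iota_lX$ is an $R$-linear derivation of
$\Gamma(\hat SB^\vee)$ that does not lower weights and whose values have
no constant term. Its transpose $X(l)^\top$ therefore preserves each
$\Gamma(S^{\leqslant n}B)$ and kills $1$. By \eqref{eq:pairing}, the dual
flat connection on $SB$, defined by
$\pair{l\bullet s}{\varphi}=\rho(l)\pair{s}{\varphi}-\pair{s}{\iota_lQ\varphi}$,
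is
\begin{equation}\label{eq:action}
l\bullet s=q(l)\odot s+\nabla_ls-X(l)^\top s.
\end{equation}
It makes $\Gamma(SB)$ a $\cU(L)$-module. Since $l\bullet1=q(l)$,
the element $1$ is killed by $\Gamma(A)$. We obtain a morphism of
$\cU(L)$-modules
\[ \phi:\cD\to\Gamma(SB),\qquad\phi(u\cdot\one)=u\bullet1. \]

\begin{lemma}\label{lem:bijective}
The map $\phi$ is bijective.
\end{lemma}

\begin{proof}
Filter $\cD$ by the $R$-spans $\cD^{\leqslant n}$ of the elements
$l_1\cdots l_k\cdot\one$ with $0\leqslant k\leqslant n$.
By \eqref{eq:relations}, this filtration is exhaustive, and the class of
$l_1\cdots l_n\cdot\one$ in $\gr^n\cD$ is symmetric and $R$-multilinear in
the $l_i$. It vanishes if some $l_i$ lies in $\Gamma(A)$, since that factor
can be placed last. Hence there is a surjection
\[ \pi:\Gamma(S^nB)\to\gr^n\cD,\qquad
q(l_1)\odot\cdots\odot q(l_n)\mapsto[l_1\cdots l_n\cdot\one]. \]
By \eqref{eq:action}, $\phi(l_1\cdots l_n\cdot\one)$ equals
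$q(l_1)\odot\cdots\odot q(l_n)$ modulo $\Gamma(S^{<n}B)$. So $\phi$ is
filtered and $\gr^n\phi\circ\pi=\id$. As $\pi$ is onto, $\gr^n\phi$ is
bijective for all $n\geqslant0$, and therefore so is $\phi$.
\end{proof}

\begin{lemma}\label{lem:radial}
For all $b\in\Gamma(B)$ and $n\geqslant0$, we have
$j(b)\bullet b^n=b^{n+1}+\nabla_{j(b)}(b^n)$.
\end{lemma}

\begin{proof}
The condition $h(X)=0$ means that $\kappa(X\chi_k)=0$ for all $k$. Hence,
for every $\varphi\in\Gamma(\hat SB^\vee)$,
\begin{equation}\label{eq:radial}
\sum_m\chi_m\cdot X(j(b_m))\varphi=\kappa(X\varphi)
=\sum_k\kappa(X\chi_k)\frac{\partial\varphi}{\partial\chi_k}=0.
\end{equation}
Evaluate the component of weight $n+1$ at $b=\sum_m\chi_m(b)\,b_m$.
By \eqref{eq:pairing}, the result is $\pair{b^n}{X(j(b))\varphi}=0$.
Thus $X(j(b))^\top b^n=0$, and the claim follows from \eqref{eq:action}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
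Fedosov vector fields exist by Proposition~\ref{prop:existence}.
Take any one of them. The map $\phi^{-1}$ of Lemma~\ref{lem:bijective}
is $\cU(L)$-linear and sends $1$ to $\one$. Applying it to
Lemma~\ref{lem:radial} gives
\[ j(b)\cdot\phi^{-1}(b^n)
=\phi^{-1}(b^{n+1})+\phi^{-1}\big(\nabla_{j(b)}(b^n)\big), \]
which is \eqref{eq:pbw}. This proves (1), with $\pbw=\phi^{-1}$.
Consequently,
\[ \nabla^\lightning_ls=\phi\big(l\cdot\phi^{-1}(s)\big)=l\bullet s. \]
The dual connections agree as well, so $d_L^{\nabla^\lightning}=Q$,
which is (3). Since $Q$ was an arbitrary Fedosov vector field, there is
only one, and (2) follows from Proposition~\ref{prop:existence}.
\end{proof}

\begin{remark}
We did not need the fact, proved in \cite{LSX}, that $\pbw$ respects
comultiplication, but it too follows. The comultiplication $\Delta$ of
$\cD$ is $\cU(L)$-linear by its definition. That of $\Gamma(SB)$ is
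$\cU(L)$-linear because the operators $\iota_lQ$ are derivations.
So $\Delta\circ\phi$ and $(\phi\otimes\phi)\circ\Delta$ are morphisms of
$\cU(L)$-modules, and they agree on the generator $\one$.
\end{remark}

\section{The Dolgushev--Fedosov contraction}

Let $Q=d_L^{\nabla^\lightning}$ be as in Theorem~\ref{thm:main}, and put
\[ \varrho=Q+\delta=d_L^\nabla+X,\qquad
E=-[Q,\kappa]=N-[\varrho,\kappa]. \]
The following theorem contains the second main result of \cite{SX}.

\begin{theorem}\label{thm:contraction}
For any $j$ and $\nabla$, the inclusion
$(A[1],d_A)\hookrightarrow(L[1]\oplus B,Q)$ is a quasi-isomorphism.
More precisely, $E$ is invertible on $\sI$, and $\sigma$ restricts to an
isomorphism of dg algebras from $\ker E$ to
$(\Gamma(\Lambda A^\vee),d_A)$. Its inverse $\breve\tau$ and the operator
$\breve h=E^{-1}\kappa$ form a contraction:
\[ \sigma\breve\tau=\id,\qquad
\breve\tau\sigma-\id=Q\breve h+\breve hQ,\qquad
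\sigma\breve h=0,\qquad\breve h\breve\tau=0,\qquad\breve h^2=0. \]
\end{theorem}

\begin{proof}
The derivation $E$ commutes with $Q$ and $\kappa$, because
$Q^2=\kappa^2=0$. The operator $[\varrho,\kappa]$ strictly raises weights.
Hence $E$ takes values in $\sI$, and its restriction
$N(\id-N^{-1}[\varrho,\kappa])$ to $\sI$ is inverted by a geometric series.
It follows that
\[ \sC=\ker E\oplus\sI. \]
Both summands are stable under $Q$ and $\kappa$, using \eqref{eq:sigma}
for $\sI$, and $\ker E$ is a subalgebra. By \eqref{eq:sigma} again,
$\sigma$ restricts to an isomorphism of dg algebras on $\ker E$.
The projection onto $\sI$ is $\id-\breve\tau\sigma=E^{-1}E$, so
\[ Q\breve h+\breve hQ=E^{-1}[Q,\kappa]=-E^{-1}E=\breve\tau\sigma-\id. \]
Finally, $\breve h$ takes values in $\sI$, we have
$\breve h^2=E^{-2}\kappa^2=0$, and
$\kappa(\ker E)\subset\ker E\cap\sI=0$.
\end{proof}

\begin{remark}
This is the contraction constructed in \cite{SX}. If $\kappa c=0$, then
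$Ec=N(\id-h\varrho)c$. For $c=\breve hc'$, the left side is
$\kappa c'=Nhc'$, whence $(\id-h\varrho)\breve h=h$.
For $c=\breve\tau\alpha$, the element $(\id-h\varrho)c$ lies in
$\ker N=\im\tau$ and is sent to $\alpha$ by $\sigma$, whence
$(\id-h\varrho)\breve\tau=\tau$. Therefore
\[ \breve\tau=\sum_{k\geqslant0}(h\varrho)^k\tau,\qquad
\breve h=\sum_{k\geqslant0}(h\varrho)^kh. \]
We claim no novelty for the multiplicativity of $\breve\tau$;
compare \cite{BSX}.
\end{remark}

\section{Application: the Emmrich--Weinstein theorem}

Take $\Bbbk=\mathbb{R}$, $L=T_M$, and $A=0$, so that $\nabla$ is an affine
connection on $M$. For torsion-free $\nabla$, the following statement is
\cite[Theorem~1.6]{EW}; other proofs appear in \cite{SX,LS}.

\begin{corollary}
For $f\in C^\infty(M)$, the unique $\varphi\in\Gamma(\hat ST_M^\vee)$
with $Q\varphi=0$ and $\varphi_0=f$ is the fiberwise Taylor series of
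$f\circ\exp$ along the zero section.
\end{corollary}

\begin{proof}
Existence and uniqueness are Theorem~\ref{thm:contraction} in degree zero.
By \eqref{eq:radial}, the equation $\kappa Q\varphi=0$ reads
$n\varphi_n=G\varphi_{n-1}$, where $G=\kappa d_L^\nabla$.
For a fiberwise polynomial function $\psi$ on $T_M$, we have
$(G\psi)(v)=(\nabla_v\psi)(v)$. Since the velocity of a geodesic is parallel,
this is the derivative of $\psi$ along the geodesic flow. Hence
\[ n!\,\varphi_n(v)=(G^nf)(v)
=\frac{d^n}{dt^n}\Big|_{t=0}f\big(\exp(tv)\big). \qedhere \]
\end{proof}

\end{document}
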